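# A short proof of the Fredholm determinant formula for discrete and continuous time TASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arai extended the Matetski–Quastel–Remenik formula for TASEP with arbitrary right-finite initial data to a mixture of geometric, Bernoulli and continuous time dynamics. We give a short, self-contained proof of this theorem. The indicator of the event in question is a finite determinant with one column for each particle. Its expectation can be computed column by column, as if the particles were free. The identity $\det(I-AB)=\det(I-BA)$ identifies the result with the Fredholm determinant.

## 1. The theorem

Particles occupy sites $X_t(1)>X_t(2)>\cdots$ of $\mathbb Z$. They start from arbitrary positions $X_0(k)=y_k$, and we set $X_t(0)=+\infty$. The system performs a finite sequence of independent steps $x\mapsto\tilde x$, each of one of the following three types. Within a step, $\eta_1,\eta_2,\dots$ are independent copies of a random variable $\eta$.

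* **Geometric step, parallel update.** Here $\mathbb P(\eta=j)=(1-\alpha)\alpha^j$ for $j\ge0$, with $0\le\alpha<1$, and
$$\tilde x_k=\min(x_k+\eta_k,\ x_{k-1}-1).$$
* **Bernoulli step, sequential update.** Here $\eta\in\{0,1\}$ and $\mathbb P(\eta=1)=\beta/(1+\beta)$, with $\beta\ge0$, and
$$\tilde x_k=\min(x_k+\eta_k,\ \tilde x_{k-1}-1).$$
* **Continuous time step.** For a fixed length of time, each particle tries to jump one site to the right at the rings of its own Poisson clock of rate $\gamma\ge 0$. Jumps to occupied sites are suppressed. Here $\eta_k$ is the number of rings of clock $k$.

The model $\mathrm{TASEP}_{\alpha,\beta,\gamma}$ of [1] consists of $t_1$ geometric steps with parameters $\alpha_j$, then $t_2$ Bernoulli steps with parameters $\beta_j$, then a continuous time step of length $t_3$. Put $t=t_1+t_2+t_3$. The order of the steps will play no role.

Let $\xi$ be the total displacement of a particle that is never blocked. Its generating function is
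$$
\varphi(w)=\mathbb E\,w^\xi=\prod_{j=1}^{t_1}\frac{1-\alpha_j}{1-\alpha_jw}\ \prod_{j=t_1+1}^{t_1+t_2}\frac{1+\beta_jw}{1+\beta_j}\ \cdot e^{\gamma t_3(w-1)} .
$$
The radius of convergence exceeds $1$, so $\xi$ has all moments. Put $c=\varphi(1/2)$. With integrals over a small counterclockwise circle around $0$, define
$$
\begin{aligned}
Q^n(z,x)&=2^{x-z}\binom{z-x-1}{n-1}\mathbf 1_{z\ge x+n},\\
S_{-t,-n}(z,x)&=\frac1{2\pi i}\oint\frac{(1-w)^n}{2^{x-z}\,w^{n+1+x-z}}\,\frac{\varphi(w)}{c}\,dw,\\
\bar S_{-t,n}(z,x)&=\frac1{2\pi i}\oint\frac{(1-w)^{x-z+n-1}}{2^{z-x}\,w^{n}}\,\frac{c}{\varphi(1-w)}\,dw .
\end{aligned}
$$
The functions $\varphi(w)/c$ and $c/\varphi(1-w)$ are, factor by factor, the functions $\mathfrak F_{\alpha,\beta,\gamma}$ and $\bar{\mathfrak F}_{\alpha,\beta,\gamma}$ of [1].

Let $B$ be the random walk with transition matrix $Q=Q^1$. It jumps $j\ge1$ sites to the left with probability $2^{-j}$. (This is the walk "strictly to the left" used in [1]. The jump law displayed in Definition 2.5 there is misindexed by one.) Put
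$$
\tau=\min\{r\ge0:B_r>y_{r+1}\},\qquad
\bar S^{\mathrm{epi}(X_0)}_{-t,n}(z,x)=\mathbb E_{B_0=z}\big[\bar S_{-t,n-\tau}(B_\tau,x)\mathbf 1_{\tau<n}\big].
$$

**Theorem** (Arai [1, Theorem 2.7]). *For all integers $1\le n_1<\dots<n_M$ and $a_1,\dots,a_M$,*
$$
\mathbb P\big(X_t(n_j)>a_j,\ j=1,\dots,M\big)=\det(I-\bar\chi_aK_t\bar\chi_a)_{\ell^2(\{n_1,\dots,n_M\}\times\mathbb Z)},
$$
*where $\bar\chi_a(n_j,x)=\mathbf 1_{x\le a_j}$ and*
$$
K_t(n,x;m,x')=-Q^{m-n}(x,x')\mathbf 1_{n<m}+\sum_{z\in\mathbb Z}S_{-t,-n}(z,x)\,\bar S^{\mathrm{epi}(X_0)}_{-t,m}(z,x').
$$

The Fredholm determinant is the usual series $\sum_J(-1)^{|J|}\det(K_t|_{J\times J})$ over finite subsets $J$ of $\{(n_j,x):x\le a_j\}$. We will see that only finitely many terms are nonzero.

Throughout, $N=n_M$. Particles with larger labels do not affect the first $N$, and we ignore them.

## 2. Earlier proofs and what is new

The continuous time case is due to Matetski, Quastel and Remenik [8]. Their proof, which Arai follows, has four stages:

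1. A determinantal transition probability, going back to Schütz [13].
2. Its rewriting as a signed determinantal process on Gelfand–Tsetlin patterns, followed by a theorem of Eynard–Mehta type [12, 4].
3. The solution of the resulting biorthogonalization problem through a boundary value problem.
4. The identification of that solution with hitting probabilities.

Matetski and Remenik [9] carry out this scheme for a larger class of models, which includes Arai's. Bisi, Liao, Saenz and Zygouras [3] treat Bernoulli steps with particle-dependent rates, using RSK, non-intersecting paths and a boundary value problem. Liu and Tripathi [7] recently reproved the path-integral form of the formula of [8], using an identity for determinants of contour integral matrices that extends one in [2].

The most direct earlier proof I know is that of Nica, Quastel and Remenik [10], for continuous time. They verify the backward equation by rank-one perturbations and resolvent trace formulas, and then check the initial condition by a separate analysis of the kernel. They estimate that a detailed proof along the four stages above would take about 30 pages. They also point out that their own short proof does not work for discrete time TASEP.

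**What is new here is the proof.** It covers all three dynamics, with time-dependent parameters, and uses none of the four stages. It needs no trace class estimates and no differentiation of Fredholm determinants. Its only inputs are elementary probability and finite-dimensional linear algebra. The main point is the construction of vectors $v_k(x)\in\mathbb R^N$, independent of the dynamics, such that
$$
\mathbb P\big(X_t(n_j)>a_j\ \text{for all }j\big)
=\mathbb E\det\big[v_k(X_t(k))\big]
=\det\big[\mathbb E\,v_k(y_k+\xi)\big]
=\det(I-\bar\chi_aK_t\bar\chi_a).
\tag{1}
$$
Here $\det[u_k]$ denotes the determinant with columns $u_1,\dots,u_N$. Biorthogonal functions are never needed, because we compute the determinant of a linear map from its action on a convenient basis, without finding the dual basis.

Several ingredients have precedents.

* Relation (2) is the column relation behind the Schütz-type formulas [13, 11, 5], and Lemma 1 is a dual form of those formulas.
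* Fact (b) of Section 4 is used in [8]. Lemma 2 is a real-space counterpart of the reproducing property of hitting expectations in [6, 2, 7].
* The use of $\det(I-AB)=\det(I-BA)$ to pass between finite and Fredholm determinants is standard; see, for example, [7].
* A vanishing column, as in Lemma 3, is also used to check the initial condition in [10].

No result of these papers is assumed below. The KPZ scaling limit discussed in [1] is a separate asymptotic analysis of the formula, which we do not revisit.

## 3. Determinants that do not feel the exclusion rule

Call functions $v_1,\dots,v_N:\mathbb Z\to\mathbb R^N$ a *chain* if they grow at most polynomially and
$$
v_k(x-1)-v_k(x)=v_{k-1}(x)\qquad(2\le k\le N,\ x\in\mathbb Z).
\tag{2}
$$

**Lemma 1.** *For every chain, $\ \mathbb E\det[v_k(X_t(k))]=\det[\mathbb E\,v_k(y_k+\xi)]$.*

*Proof.* Each displacement is bounded by a copy of $\xi$, so all expectations exist. For a single step, the functions $\bar v_k(x)=\mathbb E\,v_k(x+\eta)$ again form a chain. By the Markov property and induction on the number of steps, it therefore suffices to prove
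$$
\mathbb E\det[v_k(\tilde x_k)]=\det[\bar v_k(x_k)]
\tag{3}
$$
for one step from a fixed configuration $x$. The first particle is never blocked.

*Bernoulli step.* Either $\tilde x_k=x_k+\eta_k$, or particle $k$ is blocked, in which case $x_k+\eta_k=\tilde x_{k-1}=\tilde x_k+1$. In the second case, (2) gives
$$
v_k(x_k+\eta_k)=v_k(\tilde x_k)-v_{k-1}(\tilde x_{k-1}).
$$
By column operations, $\det[v_k(\tilde x_k)]=\det[v_k(x_k+\eta_k)]$ for every outcome. The columns on the right are independent, so multilinearity gives (3).

*Geometric step.* The $\tilde x_k$ are independent, so the left side of (3) equals $\det[\mathbb E\,v_k(\tilde x_k)]$. Let $k\ge2$ and $b=x_{k-1}$. Particle $k$ is blocked when $x_k+\eta_k\ge b$. This event has probability $\alpha^{b-x_k}$, and on it the overshoot $x_k+\eta_k-b$ has the law of $\eta$. Telescoping with (2),
$$
\begin{aligned}
\mathbb E\,v_k(\tilde x_k)-\bar v_k(x_k)
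&=\alpha^{b-x_k}\,\mathbb E\big[v_k(b-1)-v_k(b+\eta)\big]\\
&=\alpha^{b-x_k}\sum_{j\ge0}\alpha^jv_{k-1}(b+j)
=\frac{\alpha^{b-x_k}}{1-\alpha}\,\bar v_{k-1}(x_{k-1}).
\end{aligned}
$$
Column operations again give (3).

*Continuous time step.* Cut the time interval into $r$ equal pieces. In each piece perform a Bernoulli step, in which a particle tries to jump if its clock rings in that piece. The lemma is already proved for this sequence of steps. Almost surely, for all large $r$, no piece contains two rings. The final configuration is then $\tilde x$, and particle $k$ makes exactly $\eta_k$ attempts. For every $r$ it makes at most $\eta_k$ attempts, so dominated convergence gives (3). ∎

## 4. The kernel in terms of polynomials

Let $V$ be the space of real polynomials in $z$ of degree less than $N$. We identify it with $\mathbb R^N$ through the basis $z^{k-1}/(k-1)!$, $1\le k\le N$. Let $W$ be the space of functions $\mathbb Z\to\mathbb R$ that vanish at all sufficiently negative integers. On both spaces define the commuting operators
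$$
Df(z)=f(z+1)-f(z),\qquad Rf(z)=\mathbb E f(z-\xi).
$$
On $V$, the operator $R$ preserves leading terms. It is therefore invertible, and $\det_VR=1$.

Write $[w^j]$ for the coefficient of $w^j$ in a Laurent expansion at $0$. For $k,y\in\mathbb Z$, define $q_{k,y}\in W$ and a polynomial $p_{k,y}$ by
$$
q_{k,y}(z)=[w^{z-y}]\Big(\frac w{1-w}\Big)^k,\qquad
p_{k,y}(z)=\binom{z-y-1}{k-1},
$$
with $p_{k,y}=0$ for $k\le0$. The following facts are immediate from the binomial series and Pascal's rule.

* **(a)** $q_{k,y}(z)=0$ for $z<y+k$, and $q_{0,y}=\delta_y$. For $k\ge1$, $q_{k,y}(z)$ counts the integer paths $z=b_0>b_1>\dots>b_k=y$.
* **(b)** $q_{k,y}(z)=p_{k,y}(z)$ for $z>y$.
* **(c)** $Dq_{k,y}=q_{k,y-1}-q_{k,y}=q_{k-1,y}$, and the same holds for $p$.
* **(d)** For $k\ge1$, $p_{k,y}$ has leading term $z^{k-1}/(k-1)!$. Hence $p_{1,y_1},\dots,p_{N,y_N}$ is a basis of $V$ with $\det[p_{k,y_k}]=1$.

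A *stopped path* from $z$ is an integer path $z=b_0>\dots>b_r$, with $0\le r<N$, such that $b_i\le y_{i+1}$ for $i<r$ and $b_r>y_{r+1}$. There are finitely many of these, and none if $z\le y_N$. We can therefore define a linear map $H:V\to W$ by
$$
Hf(z)=\sum_{\text{stopped paths from }z}(D^rf)(b_r).
$$

**Lemma 2.** *$Hp_{k,y_k}=q_{k,y_k}$ for $1\le k\le N$.*

*Proof.* Every path $z=b_0>\dots>b_k=y_k$ has $b_{k-1}>y_k$. So it begins with a unique stopped path, which has $r<k$. Counting the continuations gives
$$
q_{k,y_k}(z)=\sum_{\text{stopped paths from }z,\ r<k}q_{k-r,y_k}(b_r).
$$
In each term $b_r>y_{r+1}\ge y_k$, so by (b) and (c) the term equals $(D^rp_{k,y_k})(b_r)$. Finally, $D^rp_{k,y_k}=0$ for $r\ge k$. ∎

In this notation the kernel of the theorem reads
$$
2^{x-x'}K_t(n,x;m,x')=-\mathbf 1_{n<m}\,q_{m-n,x'}(x)+\big(D^nRHR^{-1}p_{m,x'}\big)(x).
\tag{4}
$$
The first term is the definition of $Q^{m-n}$. To check the second, take residues at $0$:
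$$
S_{-t,-n}(z,x)=c^{-1}2^{z-x}\,\mathbb E\,q_{-n,z+\xi}(x)=c^{-1}2^{z-x}\,(D^nR\delta_z)(x),
$$
$$
\bar S_{-t,m}(z,x')=c\,2^{x'-z}s_m(z),\qquad\text{where}\quad s_m(z)=[w^{m-1}]\frac{(1-w)^{x'-z+m-1}}{\varphi(1-w)} .
$$
The function $s_m$ is a polynomial of degree less than $m$. The series $\mathbb E(1-w)^\xi=\varphi(1-w)$ converges uniformly near $w=0$, so
$$
Rs_m(z)=[w^{m-1}](1-w)^{x'-z+m-1}=\binom{z-x'-1}{m-1}.
$$
Thus $s_m=R^{-1}p_{m,x'}$. By (c), $D^rs_m$ equals $s_{m-r}$ for $r<m$ and vanishes for $r\ge m$. The walk $B$ follows a given stopped path from $z$ with probability $2^{b_r-z}$. Hence
$$
\bar S^{\mathrm{epi}(X_0)}_{-t,m}(z,x')=c\,2^{x'-z}\,(HR^{-1}p_{m,x'})(z).
$$
Multiplying by $S_{-t,-n}(z,x)$ and summing over $z$ gives (4). The sum is finite, since only $y_N<z\le x+n$ contribute.

## 5. Proof of the theorem

### The Fredholm determinant is a finite determinant

The factor $2^{x-x'}$ in (4) does not change principal minors, so we may replace $K_t$ by the right side of (4).

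The first term of (4) vanishes unless $x'<x$. By (d) and Lemma 2, the second term, as a function of $x$, is a linear combination of
$$
D^nRq_{k,y_k}(x)=\mathbb E\,q_{k-n,\,y_k+\xi}(x),\qquad 1\le k\le N.
$$
By (a), these vanish for $x<y_N$, because $y_k+k-n\ge y_N+N-n\ge y_N$. So if $J$ contains a point $(n,x)$ with $x<y_N$, its minor has a zero row, namely the row of a point with the least $x$. The Fredholm determinant is therefore an ordinary determinant indexed by the finite set
$$
A=\{(n_j,x):\ 1\le j\le M,\ \ y_N\le x\le a_j\}.
$$

### Reduction to size $N$

Define a matrix $T$ indexed by $A$, and linear maps $U:W\to\mathbb R^A$ and $\Pi:\mathbb R^A\to V$, by
$$
T(n,x;m,x')=\mathbf 1_{n\le m}\,q_{m-n,x'}(x),\qquad
(Uf)(n,x)=D^nf(x),\qquad
\Pi e_{(m,x')}=p_{m,x'}.
$$
Here the $e_{(m,x')}$ are the standard basis vectors. Order $A$ by increasing particle label. Since $q_{0,x'}=\delta_{x'}$, the matrix $T$ is upper triangular, with identity matrices as its diagonal blocks. By (4), the matrix whose determinant we want is $T-URHR^{-1}\Pi$.

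Put $\Lambda=\Pi T^{-1}U:W\to V$. We use $\det T=1$, then move $\Pi$ to the front by Sylvester's determinant identity, and finally use $\det_VR=1$:
$$
\begin{aligned}
\det(I-\bar\chi_aK_t\bar\chi_a)
&=\det\nolimits_{\mathbb R^A}\big(I-T^{-1}URHR^{-1}\Pi\big)\\
&=\det\nolimits_V\big(I-\Lambda RHR^{-1}\big)
=\det\nolimits_V\big(R-\Lambda RH\big).
\end{aligned}
$$

Now define
$$
v_k(x)=p_{k,x}-\Lambda q_{k,x}\in V\qquad(1\le k\le N,\ x\in\mathbb Z).
$$
Since $\Lambda f$ involves only a fixed finite set of values of $f$, the $v_k$ grow at most polynomially, and $\Lambda$ commutes with expectations. By (c), the $v_k$ form a chain. By Lemma 2,
$$
(R-\Lambda RH)\,p_{k,y_k}=Rp_{k,y_k}-\Lambda Rq_{k,y_k}=\mathbb E\,v_k(y_k+\xi).
$$
As $\det[p_{k,y_k}]=1$, this and Lemma 1 give
$$
\det(I-\bar\chi_aK_t\bar\chi_a)=\det\big[\mathbb E\,v_k(y_k+\xi)\big]=\mathbb E\det\big[v_k(X_t(k))\big].
\tag{5}
$$

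### The last determinant is an indicator

**Lemma 3.** *If $x_1>\dots>x_N\ge y_N$, then $\det[v_k(x_k)]=\mathbf 1\{x_{n_j}>a_j\text{ for all }j\}$.*

*Proof.* Put $u_k=Uq_{k,x_k}$, so that
$$
u_k(n,x)=q_{k-n,x_k}(x),\qquad v_k(x_k)=p_{k,x_k}-\Pi T^{-1}u_k .
$$
Call the label $n_j$ *good* if $x_{n_j}>a_j$, and *bad* otherwise. If $(n,x)\in A$ with $n$ good and $n\ge k$, then $x<x_n\le x_k+k-n$. So (a) gives
$$
u_k(n,\cdot)=0\quad\text{for every good label }n\ge k.
\tag{6}
$$

Suppose all the labels $n_j$ are good. By (6), $u_k$ is supported on labels less than $k$. So is $T^{-1}u_k$, because $T$ is upper triangular. Hence $\Pi T^{-1}u_k$ is a combination of polynomials $p_{m,x'}$ with $m<k$. Each $v_k(x_k)$ therefore has leading term $z^{k-1}/(k-1)!$, and the determinant is $1$.

Otherwise, let $k$ be the largest bad label. Then $(k,x_k)\in A$, and (6) gives
$$
u_k(n,x)=\mathbf 1_{n\le k}\,q_{k-n,x_k}(x),\qquad\text{that is,}\qquad u_k=Te_{(k,x_k)}.
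$$
Hence $\Pi T^{-1}u_k=p_{k,x_k}$. The column $v_k(x_k)$ vanishes, and the determinant is $0$. ∎

Particles keep their order and move only to the right, so Lemma 3 applies with $x_k=X_t(k)$. The right side of (5) is therefore $\mathbb P(X_t(n_j)>a_j,\ j=1,\dots,M)$. This proves (1) and the theorem. ∎

## References

1. Y. Arai, *The KPZ fixed point for discrete time TASEPs*, arXiv:2002.06824 (2020).
2. J. Baik, Y. Liao and Z. Liu, *Periodic KPZ fixed point with general initial conditions*, arXiv:2603.01964 (2026).
3. E. Bisi, Y. Liao, A. Saenz and N. Zygouras, *Non-intersecting path constructions for TASEP with inhomogeneous rates and the KPZ fixed point*, arXiv:2208.13580 (2022).
4. A. Borodin, P. L. Ferrari, M. Prähofer and T. Sasamoto, *Fluctuation properties of the TASEP with periodic initial configuration*, J. Stat. Phys. 129 (2007), 1055–1080.
5. A. B. Dieker and J. Warren, *Determinantal transition kernels for some interacting particles on the line*, Ann. Inst. Henri Poincaré Probab. Stat. 44 (2008), 1162–1172.
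6. Y. Liao and Z. Liu, *Multipoint distributions of the KPZ fixed point with compactly supported initial conditions*, arXiv:2509.03246 (2025).
7. Z. Liu and T. Tripathi, *A determinant identity for the sum of contour integral matrices*, arXiv:2604.24747 (2026).
8. K. Matetski, J. Quastel and D. Remenik, *The KPZ fixed point*, Acta Math. 227 (2021), 115–203.
9. K. Matetski and D. Remenik, *TASEP and generalizations: method for exact solution*, arXiv:2107.07984 (2021).
10. M. Nica, J. Quastel and D. Remenik, *Solution of the Kolmogorov equation for TASEP*, Ann. Probab. 48 (2020), 2344–2358.
11. A. Rákos and G. M. Schütz, *Current distribution and random matrix ensembles for an integrable asymmetric fragmentation process*, J. Stat. Phys. 118 (2005), 511–530.
12. T. Sasamoto, *Spatial correlations of the 1D KPZ surface on a flat substrate*, J. Phys. A 38 (2005), L549–L556.
13. G. M. Schütz, *Exact solution of the master equation for the asymmetric exclusion process*, J. Stat. Phys. 88 (1997), 427–445.
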